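\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{main}{Theorem 4.2}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\AEx}{\operatorname{AE}}

\begin{document}

\title[Stone-\v{C}ech coronas and proper maps]
{Stone-\v{C}ech coronas and extensions of proper maps: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stone-\v{C}ech corona, proper map, $Z_{\tau}$-set, absolute extensor}
\subjclass{Primary: 54C20; Secondary: 54D35, 57N20}

\begin{abstract}
We give a short proof of Chigogidze's theorem which describes when a compact ANR-space $L$ is an absolute extensor of the corona $\beta X\setminus X$ by means of proper maps into $I^{\tau}\setminus L$. The theorem is obtained under its original hypotheses, for every infinite cardinal $\tau$. Inverse spectra and fibered $Z$-sets are not needed: the only tools are the theorems of Tietze-Urysohn and Baire and one induction, each step of which defines finitely many real-valued functions.
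\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally compact space and $L$ a compact ANR-space. This note is concerned with the following problem:
\begin{itemize}
\item[]
How can one tell, by looking at $X$ alone, whether $L\in\AEx(\beta X\setminus X)$?
\end{itemize}

As usual, $L\in\AEx(Y)$ means that maps from closed subsets of $Y$ into $L$ extend over $Y$. The symbol $\AEx_{p}$ stands for the corresponding property of proper maps (Definition \ref{D:proper}). For the Higson corona, problems of this kind were treated by Dranishnikov \cite{dr}, Repov\v{s} and Zarichnyi \cite{rz}, and Dydak and Mitra \cite{dm}. For the Stone-\v{C}ech corona the answer is the following theorem of Chigogidze \cite[Theorem 4.1]{chi}, which we reprove here.

\begin{main}
Let $\tau\geq\omega$ and let a compact ANR-space $L$ be a $Z_{\tau}$-set in the cube $I^{\tau}$. Suppose that a locally compact space $X$ is a union of at most $\tau$ compact sets and that all regular closed subsets of $X$ are $C^{\ast}$-embedded. Then the following are equivalent:
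\begin{itemize}
\item[(a)] $L\in\AEx(\beta X\setminus X)$;
\item[(b)] $I^{\tau}\setminus L\in\AEx_{p}(X)$.
\end{itemize}
\end{main}

The difficulty in both implications is to extend a map into $I^{\tau}$ over $\beta X$ while keeping the image of $X$ off $L$. In \cite{chi} this takes four stages. A controlled form of \v{S}\v{c}epin's Spectral Theorem is established (Proposition 3.1 there). With its help the index set of the cube is filtered so that successive projections of $L$ are fibered $Z$-sets (Lemma 3.6 and Proposition 3.7). Maps are then lifted along the resulting spectrum (Proposition 3.9). Finally, the Spectral Theorem is applied once more, to replace $\beta X$ by a compact space of weight $\leq\tau$.

We replace all four stages by Proposition \ref{P:avoid}, which is proved directly from the definition of a $Z_{\tau}$-set. Two observations make this possible. First, disjoint compact subsets of a cube are already separated by finitely many coordinates. So a compact piece of $X$ can be kept off $L$, once and for all, by prescribing finitely many new coordinate functions, and no filtration has to be prepared in advance. Second, an arbitrary extension needs to be corrected only near the part of $X$ which it sends into $L$. That part is a union of at most $\tau$ compact sets whatever the weight of $X$ may be, so no factorization of $\beta X$ is required.

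The remaining ingredients are not new. The plan of handling compact pieces one at a time, and the passage between proper maps and maps of coronas in Section \ref{S:corona}, come from \cite{chi}. The Baire category argument for $\tau=\omega$ is standard; see \cite[Section 3.3]{chi} and Valov \cite[Proposition 2.3]{va}, where the domain of the map is also first enlarged to a $G_{\delta}$-set. Disjoint finite sets of coordinates were used by Shchepin and Valov \cite[Corollary 2.3]{sv} in extending homeomorphisms between negligible subsets of Cantor cubes.

Section \ref{S:pre} fixes notation and recalls a criterion for properness. Section \ref{S:cube} contains Proposition \ref{P:avoid}. In Section \ref{S:corona} we prove Theorem \ref{T:corona}. We then record two by-products: the Lindel\"{o}f case, including its formulation with cones, and a version of the companion result \cite[Theorem 4.4]{chi}.

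\section{Preliminaries}\label{S:pre}

Spaces are Tychonov, maps are continuous, $I=[0,1]$, and $\tau$ is an infinite cardinal. For $S\subset\tau$ we write $\pi_{S}\colon I^{\tau}\to I^{S}$ for the projection. The coordinates of a map $f$ into $I^{\tau}$ are denoted by $f_{t}$, $t\in\tau$. By Tietze's theorem, applied to each coordinate, a map from a closed subset of a compact space into $I^{\tau}$ extends over the whole space. All we use about a compact ANR-space $L\subset I^{\tau}$ is that it is a retract of an open subset of $I^{\tau}$. It need not be metrizable.

If $X$ is locally compact, its corona $X^{\ast}=\beta X\setminus X$ is compact. A bar denotes closure in $\beta X$, and for a closed set $A\subset X$ we put $A^{\ast}=\overline{A}\setminus A=\overline{A}\cap X^{\ast}$. The set $A$ is $C^{\ast}$-embedded if all bounded real-valued maps on $A$ extend over $X$. In that case $\overline{A}=\beta A$, so maps $A\to I^{\tau}$ extend over $\overline{A}$. A set is regular closed if it is the closure of an open set, and a map is proper if preimages of compact sets are compact. The following criterion is classical.

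\begin{lem}\label{L:proper}
Let $g\colon K\to E$ be a map of compact spaces, let $Y$ be dense in $K$, and let $Z$ be a closed subset of $E$ with $g(Y)\cap Z=\emptyset$. Then $g|Y\colon Y\to E\setminus Z$ is proper if and only if $g(K\setminus Y)\subset Z$.
\end{lem}

\begin{proof}
If $g(K\setminus Y)\subset Z$, then $Y\cap g^{-1}(N)=g^{-1}(N)$ is compact for each compact $N\subset E\setminus Z$. Conversely, let $g|Y$ be proper and $g(x)\notin Z$. Take a compact neighborhood $N\subset E\setminus Z$ of $g(x)$. The point $x$ lies in the closure of the compact set $Y\cap g^{-1}(N)$, and therefore in $Y$.
\end{proof}

\section{Avoiding $Z_{\tau}$-sets in the Tychonov cube}\label{S:cube}

\subsection{$Z_{\tau}$-sets}

We recall the definition from \cite[Definition 8.5.1]{book} (see also \cite[Section 3.2]{chi}). The space $C_{\tau}(I^{\tau},I^{\tau})$ consists of all self-maps of the cube. A set $\mathcal{G}$ is open in it if for each $h\in\mathcal{G}$ there is a family of fewer than $\tau$ countable functionally open covers of $I^{\tau}$ such that $\mathcal{G}$ contains every map which is close to $h$ with respect to all of them.

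\begin{defin}
A closed set $Z\subset I^{\tau}$ is a \emph{$Z_{\tau}$-set} if the maps with values in $I^{\tau}\setminus Z$ are dense in $C_{\tau}(I^{\tau},I^{\tau})$.
\end{defin}

We shall only have to approximate the identity map. Equip $I^{\omega}$ with the metric $d(x,y)=\sum_{n}2^{-n}|x_{n}-y_{n}|$, and let $d$ also denote the uniform distance between maps into $I^{\omega}$.

\begin{lem}\label{L:identity}
Let $Z$ be a $Z_{\tau}$-set in $I^{\tau}$.
\begin{itemize}
\item[(i)] If $\tau=\omega$ and $\varepsilon>0$, there is a map $h\colon I^{\omega}\to I^{\omega}\setminus Z$ with $d(h,\operatorname{id})<\varepsilon$.
\item[(ii)] If $\tau>\omega$, $S\subset\tau$ and $|S|<\tau$, there is a map $h\colon I^{\tau}\to I^{\tau}\setminus Z$ with $\pi_{S}\circ h=\pi_{S}$.
\end{itemize}
\end{lem}

\begin{proof}
The sets $\{h\colon d(h,\operatorname{id})<\varepsilon\}$ and $\{h\colon\pi_{S}\circ h=\pi_{S}\}$ contain the identity, so it is enough to see that they are open. For the first, use one finite cover by sufficiently small balls. For the second, fix finite open covers of $I$ of mesh $<1/n$, $n\geq1$, and use their preimages under the coordinate projections indexed by $S$. There are at most $|S|\cdot\omega<\tau$ such preimages.
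\end{proof}

\subsection{Extensions missing a $Z_{\tau}$-set}

\begin{pro}\label{P:avoid}
Let $Z$ be a $Z_{\tau}$-set in $I^{\tau}$. Let $B$ be a closed subset of a compact space $K$, and let $X\subset K$ be a union of at most $\tau$ compact sets. Then every map $f\colon B\to I^{\tau}$ with $f(B\cap X)\cap Z=\emptyset$ has an extension $g\colon K\to I^{\tau}$ with $g(X)\cap Z=\emptyset$.
\end{pro}

\begin{proof}
Write $X=\bigcup_{\alpha<\tau}K_{\alpha}$ with all $K_{\alpha}$ compact.

\emph{Reduction to the case $B\cap X=\emptyset$.} Let $G\colon K\to I^{\tau}$ be any extension of $f$. The compact set $K_{\alpha}\cap G^{-1}(Z)$ misses $B$, so there is a map $u_{\alpha}\colon K\to I$ equal to $1$ on this set and to $0$ on $B$. The open set $U=\bigcup_{\alpha}\{u_{\alpha}>0\}$ misses $B$, contains $X\cap G^{-1}(Z)$, and is the union of at most $\tau$ compact sets $\{u_{\alpha}\geq 1/n\}$. Any extension $g$ of $G|(K\setminus U)$ with $g(U)\cap Z=\emptyset$ is as required. Replacing $B$, $X$, $f$ by $K\setminus U$, $U$, $G|(K\setminus U)$, we may thus assume that every $K_{\alpha}$ is disjoint from $B$.

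\emph{The case $\tau=\omega$.} The extensions $K\to I^{\omega}$ of $f$ form a nonempty complete metric space $(\mathcal{E},d)$, in which the sets $\mathcal{E}_{n}=\{g\in\mathcal{E}\colon g(K_{n})\cap Z=\emptyset\}$ are open. They are also dense. Indeed, given $g\in\mathcal{E}$ and $\varepsilon>0$, take $h$ from Lemma \ref{L:identity}(i) and a map $u\colon K\to I$ equal to $0$ on $B$ and to $1$ on $K_{n}$. Then $(1-u)\cdot g+u\cdot(h\circ g)$ belongs to $\mathcal{E}_{n}$ and is $\varepsilon$-close to $g$. By Baire's theorem, $\bigcap_{n}\mathcal{E}_{n}\neq\emptyset$.

\emph{The case $\tau>\omega$.} We choose extensions $g_{t}\colon K\to I$ of the coordinates $f_{t}$ by induction, finitely many at each step $\alpha<\tau$. Let $S$ be the set of those $t$ for which $g_{t}$ was chosen before step $\alpha$. Then $|S|\leq|\alpha|\cdot\omega<\tau$, so Lemma \ref{L:identity}(ii) gives a map $h\colon I^{\tau}\to I^{\tau}\setminus Z$ with $\pi_{S}\circ h=\pi_{S}$. Let $p\colon K\to I^{\tau}$ have coordinates $g_{t}$ for $t\in S$ and $0$ for $t\notin S$, and put $q=h\circ p$. Then $q_{t}=g_{t}$ for $t\in S$. The compact set $q(K)$ is covered by finitely many basic open sets missing $Z$. Hence there is a finite set $F\subset\tau$ with
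\begin{equation}\label{E:finite}
\pi_{F}(q(K))\cap\pi_{F}(Z)=\emptyset .
\end{equation}
For each $t\in F\setminus S$ use Tietze's theorem to choose $g_{t}\colon K\to I$ equal to $f_{t}$ on $B$ and to $q_{t}$ on $K_{\alpha}$. This completes step $\alpha$.

Now $g_{t}=q_{t}$ on $K_{\alpha}$ for all $t\in F$. By \eqref{E:finite}, any map $g\colon K\to I^{\tau}$ having these coordinates satisfies $g(K_{\alpha})\cap Z=\emptyset$, whatever its other coordinates are. After all the steps, extend the remaining functions $f_{t}$ arbitrarily to maps $g_{t}\colon K\to I$, and let $g=(g_{t})_{t\in\tau}$.
\end{proof}

\section{Maps of the Stone-\v{C}ech corona}\label{S:corona}

The following notion is taken from \cite[Definition 4.1]{chi}.

\begin{defin}\label{D:proper}
For locally compact spaces $X$ and $Y$ we write $Y\in\AEx_{p}(X)$ if, for each closed $C^{\ast}$-embedded set $A\subset X$, all proper maps $A\to Y$ extend to proper maps $X\to Y$.
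\end{defin}

We first compare the two extension problems for a single set $A$.

\begin{lem}\label{L:pair}
Let $Z$ be a $Z_{\tau}$-set in $I^{\tau}$, let a locally compact space $X$ be a union of at most $\tau$ compact sets, and let $A\subset X$ be closed and $C^{\ast}$-embedded. Then the following are equivalent:
\begin{itemize}
\item[(i)] every map $A^{\ast}\to Z$ extends to a map $X^{\ast}\to Z$;
\item[(ii)] every proper map $A\to I^{\tau}\setminus Z$ extends to a proper map $X\to I^{\tau}\setminus Z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) $\Longrightarrow$ (ii). Extend a proper map $f\colon A\to I^{\tau}\setminus Z$ to $\beta f\colon\overline{A}\to I^{\tau}$. By Lemma \ref{L:proper}, $\beta f(A^{\ast})\subset Z$. By (i), some map $\varphi\colon X^{\ast}\to Z$ agrees with $\beta f$ on $A^{\ast}=\overline{A}\cap X^{\ast}$. Together, $\beta f$ and $\varphi$ define a map on the compact set $B=\overline{A}\cup X^{\ast}$, and this map sends $B\cap X=A$ into $I^{\tau}\setminus Z$. Proposition \ref{P:avoid} extends it to $g\colon\beta X\to I^{\tau}$ with $g(X)\cap Z=\emptyset$. By Lemma \ref{L:proper}, $g|X\colon X\to I^{\tau}\setminus Z$ is a proper extension of $f$.

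(ii) $\Longrightarrow$ (i). Proposition \ref{P:avoid}, with $B=A^{\ast}$, extends a given map $\varphi\colon A^{\ast}\to Z$ to $g\colon\beta X\to I^{\tau}$ with $g(X)\cap Z=\emptyset$. By Lemma \ref{L:proper}, applied to $g|\overline{A}$, the map $g|A\colon A\to I^{\tau}\setminus Z$ is proper. By (ii), it has a proper extension $f\colon X\to I^{\tau}\setminus Z$. The map $\beta f\colon\beta X\to I^{\tau}$ sends $X^{\ast}$ into $Z$, again by Lemma \ref{L:proper}. It agrees with $g$ on $A$, hence on $\overline{A}$. So $\beta f|X^{\ast}$ extends $\varphi$.
\end{proof}

\begin{thm}\label{T:corona}
Let $\tau\geq\omega$ and let a compact ANR-space $L$ be a $Z_{\tau}$-set in the cube $I^{\tau}$. Suppose that a locally compact space $X$ is a union of at most $\tau$ compact sets and that all regular closed subsets of $X$ are $C^{\ast}$-embedded. Then the following are equivalent:
\begin{itemize}
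\item[(a)] $L\in\AEx(\beta X\setminus X)$;
\item[(b)] $I^{\tau}\setminus L\in\AEx_{p}(X)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Longrightarrow$ (b) is immediate from Lemma \ref{L:pair}.

(b) $\Longrightarrow$ (a). Let $C$ be closed in $X^{\ast}$ and let $\varphi\colon C\to L$ be a map. Take an extension $\Phi\colon\beta X\to I^{\tau}$ of $\varphi$ and a retraction $r\colon V\to L$ of an open set $V\subset I^{\tau}$, and put $W=\Phi^{-1}(V)$. Choose an open set $U\subset\beta X$ with $C\subset U\subset\overline{U}\subset W$. The regular closed set $A=\operatorname{cl}_{X}(U\cap X)$ is $C^{\ast}$-embedded, and $\overline{A}=\overline{U}$ because $X$ is dense in $\beta X$. Thus
\begin{equation}\label{E:between}
C\subset A^{\ast}\subset W .
\end{equation}
The map $r\circ\Phi|A^{\ast}\colon A^{\ast}\to L$ extends $\varphi$. By (b) and Lemma \ref{L:pair}, it extends further over $X^{\ast}$.
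\end{proof}

The rest of the section is devoted to consequences of the argument. In \cite[Corollary 4.2]{chi}, condition (c) below is reached through the theorems of Edwards and Chapman. These can be dispensed with as well. We regard $L$ as the base $L\times\{0\}$ of $\operatorname{Cone}(L)=(L\times I)/(L\times\{1\})$.

\begin{cor}\label{C:cone}
Let $X$ be locally compact and Lindel\"{o}f, and let a nonempty compact ANR-space $L$ be a $Z_{\omega}$-set in $I^{\omega}$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $L\in\AEx(\beta X\setminus X)$;
\item[(b)] $I^{\omega}\setminus L\in\AEx_{p}(X)$;
\item[(c)] $\operatorname{Cone}(L)\setminus L\in\AEx_{p}(X)$.
\end{itemize}
In particular, $\dim(\beta X\setminus X)\leq n$ if and only if $\mathbb{R}^{n+1}\in\AEx_{p}(X)$.
\end{cor}

\begin{proof}
Since $X$ is $\sigma$-compact and normal, Theorem \ref{T:corona} gives (a) $\Longleftrightarrow$ (b). The proofs of Lemma \ref{L:pair} and Theorem \ref{T:corona} also give (a) $\Longleftrightarrow$ (c), once Proposition \ref{P:avoid} is checked for $\tau=\omega$ with $(\operatorname{Cone}(L),L)$ in place of $(I^{\omega},Z)$.

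The cone over a compact metrizable ANR-space is a retract of $I^{\omega}$. Hence Tietze's theorem holds for maps into it, and the reduction to the case in which all $K_{n}$ miss $B$ is unchanged. In that case let $G\colon K\to\operatorname{Cone}(L)$ be any extension of $f$, and let $u\colon K\to I$ vanish on $B$ and be positive on every $K_{n}$. Put $g(x)=H(G(x),u(x))$, where $H([y,s],s')=[y,\max\{s,s'\}]$. Then $g$ extends $f$ and every $g(K_{n})$ misses the base.

For the last assertion take $L=S^{n}$, and recall Aleksandrov's theorem: a compact space $Y$ satisfies $\dim Y\leq n$ if and only if $S^{n}\in\AEx(Y)$.
\end{proof}

The hypothesis on regular closed sets served only to produce \eqref{E:between}. Call a locally compact space $X$ \emph{$\tau$-admissible} if it is a union of at most $\tau$ compact sets and if, for each closed $C\subset X^{\ast}$ and each neighborhood $W$ of $C$ in $\beta X$, some closed $C^{\ast}$-embedded set $A\subset X$ satisfies \eqref{E:between}. The spaces in Theorem \ref{T:corona} are $\tau$-admissible, and its proof applies to all $\tau$-admissible spaces.

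\begin{thm}\label{T:class}
Let $\tau>\omega$, let $L$ and $Z$ be $Z_{\tau}$-sets in $I^{\tau}$, and let $L$ be an ANR-space. Then the following are equivalent:
\begin{itemize}
\item[(i)] $Z\in\AEx(Y)$ for every compact $Y$ with $L\in\AEx(Y)$;
\item[(ii)] $I^{\tau}\setminus Z\in\AEx_{p}(X)$ for every $\tau$-admissible $X$ with $I^{\tau}\setminus L\in\AEx_{p}(X)$.
\end{itemize}
If {\rm (ii)} is assumed only for $X$ of weight $\leq\tau$, then {\rm (i)} holds for all $Y$ of weight $\leq\tau$.
\end{thm}

\begin{proof}
(i) $\Longrightarrow$ (ii). For $X$ as in (ii) we have $L\in\AEx(X^{\ast})$ by the preceding remark. Hence $Z\in\AEx(X^{\ast})$, and Lemma \ref{L:pair} applies.

(ii) $\Longrightarrow$ (i). Let $Y$ be compact with $L\in\AEx(Y)$, and put $X=Y\times\omega_{1}$. A real-valued map on $X$ is a map of $\omega_{1}$ into the metric space $C(Y)$, and as such is eventually constant. Consequently $\beta X=Y\times(\omega_{1}+1)$, and we may identify $X^{\ast}$ with $Y$. For the same reason, if $C$ is closed in $Y$ and $A=C\times\omega_{1}$, then $\overline{A}=\beta A$. So $A$ is $C^{\ast}$-embedded, and $A^{\ast}=C$. It follows that $X$ is $\tau$-admissible. Its weight is $\leq\tau$ whenever that of $Y$ is.

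By Lemma \ref{L:pair}, $I^{\tau}\setminus L\in\AEx_{p}(X)$. By (ii), $I^{\tau}\setminus Z\in\AEx_{p}(X)$. Applying Lemma \ref{L:pair} to $A=C\times\omega_{1}$, we see that every map $C\to Z$ extends over $Y$.
\end{proof}

Theorem \ref{T:class} differs from \cite[Theorem 4.4]{chi} in its classes of test spaces. There, condition (ii) refers to all locally compact spaces of weight $\leq\tau$. However, the proof of (i) $\Longrightarrow$ (ii) given there applies \cite[Theorem 4.1]{chi} to the test space, and so needs the hypothesis on regular closed sets, while the proof of the converse considers compact $Y$ of weight $\leq\tau$. Theorem \ref{T:class} contains what these two arguments establish. We do not claim (i) $\Longrightarrow$ (ii) for test spaces which are not $\tau$-admissible.

\begin{thebibliography}{9}

\bibitem{book}
A.~Chigogidze, \emph{Inverse Spectra}, North-Holland Mathematical Library 53, North-Holland, Amsterdam, 1996.

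\bibitem{chi}
A.~Chigogidze, \emph{Extension properties of Stone-\v{C}ech coronas and proper absolute extensors}, Fund. Math. \textbf{222} (2013), 155--173. Statements are numbered as in arXiv:1208.2829.

\bibitem{dr}
A.~N.~Dranishnikov, \emph{Asymptotic topology}, Russian Math. Surveys \textbf{55} (2000), 1085--1129; arXiv:math/9907192.

\bibitem{dm}
J.~Dydak and A.~Mitra, \emph{Large scale absolute extensors}, arXiv:1304.5987.

\bibitem{rz}
D.~Repov\v{s} and M.~Zarichnyi, \emph{On asymptotic extension dimension}, arXiv:1105.5724.

\bibitem{sv}
E.~Shchepin and V.~Valov, \emph{On homogeneity of Cantor cubes}, arXiv:2109.07214.

\bibitem{va}
V.~Valov, \emph{Proper absolute extensors}, arXiv:2303.02825.

\end{thebibliography}

\end{document}
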